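\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}

\title[A short proof of Geisser's formula]{A short proof of Geisser's formula
for Brauer and N\'eron-Severi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

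\begin{document}

\begin{abstract}
We give a short proof of Geisser's unconditional form of the Artin-Tate
formula for a surface over a finite field. The necessary facts on
Weil-\'etale cohomology follow from the observation that the Frobenius
coinvariants of an injective Galois module are a $\Q$-vector space. The
formula then expresses the multiplicativity of the index in a chain of
four lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a geometrically connected, smooth and proper surface over $\F_q$,
and put $\bar X=X\times_{\F_q}\bar\F_q$. We write $G$ for the absolute Galois
group of $\F_q$ and $\Gamma\cong\Z$ for the subgroup generated by the
Frobenius $F$. The image of $\Pic(X)$ in $\NS(\bar X)$ is denoted by $\NS(X)$,
and the discriminant of the intersection form on $\NS(X)/\tor$ by
$\det\NS(X)$. If $\Br(X)$ is finite, the formula of Artin-Tate \cite{tate}
and Milne \cite{milne} relates its order to $\det\NS(X)$ and a special value
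of the zeta function of $X$.

Geisser \cite{geisser} found a variant which holds for every $X$. It involves
the natural maps
$$\alpha_X:\Br(X)\to\Br(\bar X)^\Gamma,\qquad
\beta_X:\NS(\bar X)^\Gamma\to\NS(\bar X)_\Gamma,$$
and the map
$$\bar d:H^2_W(X,\G_m)/\tor\to\Hom(H^1_W(X,\G_m),\Z)$$
given by the cup product in Lichtenbaum's Weil-\'etale cohomology
\cite{lichtenbaum}. Put $z(f)=|\ker f|/|\coker f|$ whenever both groups are
finite, and $\omega_X=z(\beta_X)^{-1}$. In Section 2 we prove:

\begin{theorem}[Geisser {\cite[Thm.\ 1.1]{geisser}}]\label{main}
The kernels and cokernels of $\alpha_X$, $\beta_X$ and $\bar d$ are finite,
$\omega_X\in\N$, and
$$z(\alpha_X)=
\frac{\omega_X\cdot|\NS(X)_\tor|\cdot|\coker\bar d|}{|\det\NS(X)|}.$$
\end{theorem}

The proof in \cite{geisser} rests on two theorems about the derived direct
image from the Weil-\'etale to the \'etale topos: the long exact comparison
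sequence \cite[Thm.\ 7.1]{weil}, and the calculation of its boundary map
\cite[Thm.\ 5.3]{weil}. It also uses the Hochschild-Serre spectral sequence,
and it quotes the finiteness of $\coker\alpha_X$ from Yuan
\cite[Thm.\ 1.3(4)]{yuan}, whose method is that of Colliot-Th\'el\`ene and
Skorobogatov \cite{cts}.

We use none of these results. The part of the comparison sequence which is
needed follows in a few lines from an elementary lemma on Galois modules
(Lemma \ref{modules}), and the boundary map plays no role. We then divide the
inclusion of $\NS(X)/\tor$ into its dual into three steps and read off the
three indices. In particular, the finiteness of $\coker\alpha_X$ is a
consequence of the proof. From \cite{geisser} we keep the sequence
\eqref{descent} and the idea, modelled on \cite{tate}, of factoring the
intersection form through $H^2_W(X,\G_m)$.

Section 3 is not needed for Theorem \ref{main}. There we reprove, by counting
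dimensions modulo a prime, the known fact that $\bar d$ is bijective if
$\Br(X)$ is finite. This gives \cite[Cor.\ 1.2]{geisser}, together with the
structure of the cokernel:

\begin{corollary}\label{cor}
Assume that $\Br(X)$ is finite. Then $\coker\alpha_X$ is isomorphic to the
cokernel of the intersection map $\NS(\bar X)\to\Hom(\NS(X),\Z)$, and
$$\frac{|H^1(G,\NS(\bar X))|}{|\coker\alpha_X|}
=\frac{|\Br(X)|}{|\Br(\bar X)^\Gamma|}
=\frac{\omega_X\cdot|\NS(X)_\tor|}{|\det\NS(X)|}.$$
If in addition $\NS(X)=\NS(\bar X)$, then $|\coker\alpha_X|=|\det\NS(X)|$.
\end{corollary}

\medskip
\noindent{\bf Notation:} We set $\phi=F-1$ and $\nu_n=1+F+\cdots+F^{n-1}$, so
that $\nu_n\phi=F^n-1$. For a $\Gamma$-module $M$, the kernel and cokernel of
$\phi$ are $M^\Gamma$ and $M_\Gamma$. For an abelian group $A$ we write
$A/\tor=A/A_\tor$ and $A_\Q=A\otimes\Q$. If $f:A\to B$ is a map of finitely
generated abelian groups with finite kernel and cokernel, then $f$ is
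injective on $A/\tor$, and the snake lemma gives
\begin{equation}\label{z}
z(f)^{-1}=[B/\tor:f(A/\tor)]\cdot\frac{|B_\tor|}{|A_\tor|}.
\end{equation}

\section{The main theorem}

We abbreviate
$$N=\NS(\bar X),\qquad W=H^2_W(X,\G_m),\qquad L=\Hom(\NS(X),\Z),$$
and use three classical facts.
\begin{itemize}
\item The groups $\Br(X)$ and $\Br(\bar X)$ are torsion
\cite[Prop.\ 1.4]{brauer}.
\item The group $N$ is finitely generated, and the intersection form on $N_\Q$
is non-degenerate \cite[XIII, Thms.\ 4.6, 5.1]{sga6}. Since $F$ acts on $N$
as an isometry of finite order, averaging shows that the form is
non-degenerate on $N^\Gamma_\Q$ as well.
\item The map $\phi$ is surjective with finite kernel on $\bar\F_q^\times$ and
on $\Pic^0(\bar X)$ (Lang's theorem \cite{lang}).
\end{itemize}

\begin{lemma}\label{modules}
Let $M$ be a discrete $G$-module.

a) The natural map $M^\Gamma\to M_\Gamma$ has torsion kernel and cokernel.

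b) We have $(M_\Gamma)_\tor\cong H^1(G,M)$.

c) If $M$ is injective, then $M_\Gamma$ is a $\Q$-vector space. Hence the map
in a) induces an isomorphism $(M^\Gamma)_\Q\cong M_\Gamma$.
\end{lemma}

\begin{proof}
a) If $F^nx=x$, then $nx$ is congruent modulo $\phi M$ to the invariant element
$\nu_nx$. If $x=\phi y$ is invariant and $F^ny=y$, then $nx=\nu_n\phi y=0$.

b) Evaluating cocycles at $F$ identifies $H^1(G,M)$ with the group of classes
in $M_\Gamma$ of those $x$ which are killed by some $\nu_n$
\cite[XIII, \S1]{serre}. Such a class is killed by $n$. Conversely, if
$mx=\phi y$ with $m\geq1$, and $F^n$ fixes $x$ and $y$, then
$\nu_{mn}x=m\nu_nx=\nu_n\phi y=0$.

c) The group $M_\Gamma$ is torsion free by b), so it suffices to see that $M$
is divisible. Any $x\in M$ is the image of $1$ under a $G$-map
$P=\Z[G/U]\to M$, for some open subgroup $U$. Extending this map along the
injection $m:P\to P$ shows that $x\in mM$.
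\end{proof}

Let $C$ be the direct image on $\Spec\F_q$ of an injective resolution of
$\G_m$ on $X_\et$. Direct images preserve injectives, so $C$ is a complex of
injective discrete $G$-modules. It satisfies
$$H^i(C)=H^i_\et(\bar X,\G_m),\qquad H^i(C^\Gamma)=H^i_\et(X,\G_m).$$
The Weil-\'etale group $H^i_W(X,\G_m)$ is by definition the hypercohomology
$H^i(\Gamma,C)$, see \cite[\S6]{weil}. It is therefore the cohomology of the
total complex $K$ of $\phi:C\to C$,
$$K^i=C^i\oplus C^{i-1},\qquad
\partial(a,b)=(\partial a,\ \phi a-\partial b).$$

\begin{proposition}\label{structure}
We have $H^1_W(X,\G_m)=\Pic(X)$ and $\NS(X)=N^\Gamma$. There is an exact
sequence
\begin{equation}\label{descent}
0\to N_\Gamma\xrightarrow{\ j\ }W\xrightarrow{\ r\ }\Br(\bar X)^\Gamma\to0,
\end{equation}
and an identification $W_\tor=\Br(X)$ under which $r$ restricts to $\alpha_X$.
\end{proposition}

\begin{proof}
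Embed $C^\Gamma$ into $K$ by $a\mapsto(a,0)$. The surjection
$K/C^\Gamma\to C_\Gamma[-1]$, $(a,b)\mapsto b$, is a quasi-isomorphism, because
its kernel is the total complex of the isomorphism
$\phi:C/C^\Gamma\to\phi C$. By Lemma \ref{modules}\,c) we have
$C_\Gamma=(C^\Gamma)_\Q$. Hence the cohomology sequence of $C^\Gamma\subset K$
reads
$$0\to\Pic(X)\to H^1_W(X,\G_m)\to(\F_q^\times)_\Q\to\Br(X)\to W\to\Pic(X)_\Q.$$
As $(\F_q^\times)_\Q=0$ and $\Br(X)$ is torsion, we get
$H^1_W(X,\G_m)=\Pic(X)$ and $W_\tor=\Br(X)$.

The first projection $K\to C$ has kernel $C[-1]$, and gives exact sequences
$$0\to H^{i-1}(C)_\Gamma\xrightarrow{\ j\ }H^i(K)
\xrightarrow{\ r\ }H^i(C)^\Gamma\to0.$$
On $C^\Gamma$ this projection is the inclusion, so $r$ restricts to the
pull-back from $X$ to $\bar X$. By Lang's theorem, $H^0(C)_\Gamma=0$, the map
$\Pic(\bar X)^\Gamma\to N^\Gamma$ is surjective, and
$\Pic(\bar X)_\Gamma=N_\Gamma$. Thus the case $i=1$ gives
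$\Pic(X)=\Pic(\bar X)^\Gamma$ and $\NS(X)=N^\Gamma$, and the case $i=2$ is
\eqref{descent}.
\end{proof}

Since $\Pic(X)\to\NS(X)$ has finite kernel, the target of $\bar d$ is $L$. We
write $d:W\to L$ for the induced map and recall its definition. Cup product
with $y\in\Pic(X)$, followed by the trace \cite[\S2]{duality}, is a morphism
$$C[1]=R\Gamma_\et(\bar X,\Z(1))[2]\xrightarrow{\ \cup y\ }
R\Gamma_\et(\bar X,\Z(2))[4]\to\Z$$
in the derived category of $\Gamma$-modules. On $H^0$ it sends
$x\in\Pic(\bar X)$ to the intersection number $x\cdot y$, and on
$H^1(\Gamma,-)$ it sends $w\in W$ to $d(w)(y)\in H^1(\Gamma,\Z)=\Z$. The map
$j:H^0(-)_\Gamma\to H^1(\Gamma,-)$ is natural in the complex, hence
\begin{equation}\label{cup}
d(jx)(y)=x\cdot y\qquad\text{for }x\in N_\Gamma,\ y\in\NS(X).
\end{equation}
(Other sign conventions replace $d$ by $-d$, which changes nothing below.)

\begin{proof}[Proof of Theorem \ref{main}]
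The kernel and cokernel of $\beta_X$ are finitely generated, and torsion by
Lemma \ref{modules}\,a), so they are finite. Let $L_0,L_1,L_2$ be the images
in $L$ of the first three groups in
$$\NS(X)\xrightarrow{\ \beta_X\ }N_\Gamma\xrightarrow{\ j\ }W
\xrightarrow{\ d\ }L.$$
By \eqref{cup} the composition is the intersection form. Therefore its kernel
is $\NS(X)_\tor$, and
$$L_0\subseteq L_1\subseteq L_2\subseteq L,\qquad
[L:L_0]=|\det\NS(X)|,\qquad L/L_2=\coker\bar d.$$
The cokernels of $\beta_X$ and $j$ are torsion, so for every $w\in W$ there are
$m\geq1$ and $x\in\NS(X)$ with $mw=j\beta_Xx$. If $dw=0$, then $x$ is torsion,
and so is $w$. Since $L$ is torsion free, this shows that
$\ker d=W_\tor=\Br(X)$. Thus $\bar d$ is injective, and \eqref{descent} gives
\begin{equation}\label{kercoker}
\begin{aligned}
\ker\alpha_X&=W_\tor\cap jN_\Gamma\cong(N_\Gamma)_\tor,\\
\coker\alpha_X&\cong W/(W_\tor+jN_\Gamma)\cong L_2/L_1.
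\end{aligned}
\end{equation}
Both groups are finite. Moreover, $dj$ identifies the map
$\NS(X)/\tor\to N_\Gamma/\tor$ with the inclusion $L_0\subseteq L_1$, so that
\eqref{z} for $\beta_X$ becomes
$$\omega_X=[L_1:L_0]\cdot\frac{|\ker\alpha_X|}{|\NS(X)_\tor|}.$$
Multiplying the three indices in the chain, we obtain the formula:
$$|\det\NS(X)|=
\underbrace{\frac{\omega_X\cdot|\NS(X)_\tor|}{|\ker\alpha_X|}}_{[L_1:L_0]}
\cdot\underbrace{|\coker\alpha_X|}_{[L_2:L_1]}
\cdot\underbrace{|\coker\bar d|}_{[L:L_2]}.$$

For the integrality of $\omega_X$ we use Tate's argument
\cite[Lemma z.4]{tate}, see also \cite[Lemma 3.2]{geisser}. Put $M=\phi N$.
Then $\ker\beta_X=N^\Gamma\cap M=\ker(\phi|_M)$, and the isomorphism
$\phi:N/N^\Gamma\to M$ identifies $\coker\beta_X=N/(N^\Gamma+M)$ with
$M/\phi M$. Hence $\omega_X=z(\phi|_M)^{-1}$, which is a positive integer by
\eqref{z} with $A=B=M$.
\end{proof}

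The index of $\NS(X)/\tor$ in $W/\tor$, called $I_X$ in
\cite[Thm.\ 2.2]{geisser}, is $[L_2:L_0]$. Multiplying only the first two
indices gives the version
$z(\alpha_X)=\omega_X\cdot|\NS(X)_\tor|/I_X$ stated there.

\begin{remark}
Since $\coker j$ is torsion, \eqref{cup} determines $d$, and one can construct
$d$ without $\Z(2)$ by restricting to curves as in \cite{cts}. Let $Y$ be the
normalization of an integral curve $D\subset X$. Then $\Br(\bar Y)=0$ by
Tsen's theorem, so $H^2_W(Y,\G_m)=\Pic(\bar Y)_\Gamma$. The composition
$W\to\Pic(\bar Y)_\Gamma\xrightarrow{\deg}\Z$ sends $jx$ to $x\cdot D$, hence
it is $w\mapsto d(w)(D)$.
\end{remark}

\section{Surfaces with finite Brauer group}

In \cite{geisser}, the next proposition is deduced from the finite generation
of all the groups $H^i_W(X,\G_m)$ and integral Weil-\'etale duality. We only
need Poincar\'e duality modulo a prime: for every prime $l$, the cup product
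$$H^3_\et(X,\Z/l(1))\times H^2_\et(X,\Z/l(1))\to H^5_\et(X,\Z/l(2))\to\Z/l$$
is a perfect pairing of finite groups. For $l$ equal to the characteristic
this is Milne's duality \cite[\S1]{values} combined with \cite{gl}, see
\cite[\S3]{duality}.

\begin{proposition}\label{perfect}
If $\Br(X)$ is finite, then $\bar d$ is bijective.
\end{proposition}

\begin{proof}
Suppose that $L_2\neq L$. Then for some prime $l$ there is a non-zero linear
form on $L/l$ which vanishes on $L_2$. In other words, there is a
$y\in\Pic(X)$ outside $\Pic(X)_\tor+l\Pic(X)$ such that $l$ divides $d(w)(y)$
for all $w\in W$.

As $l$ is invertible on $C_\Gamma$, the \'etale and Weil-\'etale cohomology
groups of $\Z/l(1)=\G_m[-1]\otimes^{\mathbf L}\Z/l$ agree; call them $H^i$. The
coefficient sequence gives an inclusion $W/l\subseteq H^3$ and an exact
sequence
$$0\to\Pic(X)/l\to H^2\to\Br(X)[l]\to0.$$
Reduction modulo $l$ is compatible with cup product and trace, so the pairing
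between $H^3$ and $H^2$ restricts to $d$ modulo $l$ on $W/l\times\Pic(X)/l$.

Let $\rho$ be the rank of $\Pic(X)$, let $t=\dim\Pic(X)_\tor/l$, and let
$b=\dim\Br(X)[l]$, so that $\dim H^2=\rho+t+b$. We have
$W\cong\Br(X)\oplus L_2$ with $\Br(X)$ finite and $L_2\cong\Z^\rho$, hence
$\dim W/l=\rho+b$. By duality, the annihilator of $W/l$ in $H^2$ has dimension
$t$. But it contains $\Pic(X)_\tor/l$ and $y$, which span a subspace of
dimension $t+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{perfect} we have $L_2=L$. Thus \eqref{kercoker} gives
$\coker\alpha_X\cong L/L_1$ and, with Lemma \ref{modules}\,b),
$\ker\alpha_X\cong H^1(G,N)$. In particular $\Br(\bar X)^\Gamma$ is finite.
The first two quotients in the corollary are therefore equal to $z(\alpha_X)$,
and so is the third by Theorem \ref{main}. Finally, if $\NS(X)=N$, then
$L_1=L_0$.
\end{proof}

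\end{document}
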